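# A classification of smooth embeddings of $(2q-1)$-manifolds in $3q$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify smooth embeddings of a closed $n$-manifold $N$ in an $m$-manifold $M$ for $2m=3n+3$, the first case beyond the metastable range. There are no connectivity or orientability assumptions. Embeddings equipped with a regular homotopy to a given one are classified by a Whitney invariant and a Kreck invariant. The latter takes values in a quotient of a group generated by tripods in $M$ with ends on $N$. The new part is an explicit intersection formula for the relations in this quotient. The same formula describes the first homotopy group of the space of embeddings beyond the range of Dax's theorem, relative to immersions.

For example, the embeddings $S^{4k-1}\to S^{4k-1}\times S^{2k+1}$ homotopic to a map of degree $D>0$ to the first factor form exactly $D$ isotopy classes, unless $D$ is even and $k=1,2,4$. In that case there are $D/2$.

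## 1. Introduction

**Main results.**

All manifolds and embeddings are smooth. The *Knotting Problem* asks for the isotopy classes of embeddings of an $n$-manifold $N$ in an $m$-manifold $M$. For $2m\ge3n+4$ it is governed by the double points of a homotopy [Ha63, Da72, HQ74]. Double points no longer suffice when
$$2m=3n+3,\qquad\text{i.e.}\qquad n=2q-1,\quad m=3q,\quad q\ge2 .$$

The explicit answers known in these dimensions concern $M=\mathbb R^m$ or $S^m$. Haefliger classified knots and links of spheres [Ha62, Ha66]. Skopenkov [Sk08] treated closed connected orientable 3-manifolds in $\mathbb R^6$. There the Whitney invariant maps the set of isotopy classes onto $H_1(N)$, and the Kreck invariant identifies the preimage of $u$ with $\mathbb Z_{d(u)}$, where $d(u)$ is the divisibility of $u$ modulo torsion. He also treated homologically $(2k-2)$-connected $(4k-1)$-manifolds in $\mathbb R^{6k}$. Avvakumov [Av17] classified two-component links of orientable 3-manifolds in $S^6$. Munson [Mu05] found the secondary obstruction to the existence of embeddings in $\mathbb R^m$.

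We obtain an answer of Skopenkov's type for every $q$, every closed $N$ and every $M$.

Fix an embedding $f:N\to M$ and identify $N$ with $f(N)$. Let $E$ be the homotopy fibre over $f$ of the inclusion of embeddings into immersions. Let $E'$ be the homotopy fibre of the inclusion of embeddings into maps. Thus
$$\mathrm{Emb}_f:=\pi_0E\qquad\text{and}\qquad \mathrm{Emb}'_f:=\pi_0E'$$
consist of classes of pairs $(g,F)$, where $g$ is an embedding and $F$ is a regular homotopy, respectively a homotopy, from $f$ to $g$.

The isotopy classes of embeddings regularly homotopic to $f$ are the orbits of $\pi_1(\mathrm{Imm}(N,M),f)$ on $\mathrm{Emb}_f$. Those homotopic to $f$ are the orbits of $\pi_1(\mathrm{Map}(N,M),f)$ on $\mathrm{Emb}'_f$. This is the usual form of a classification in a general target, cf. [Da72, KST23]. For $M=\mathbb R^m$ the set $\mathrm{Emb}'_f$ is just the set of isotopy classes.

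The following objects are defined below in §1:

- the bordism groups $\Omega_i(f)$ and $\Omega'_i(f)$ of families of paths in $M$ with ends on $N$;
- the group $A(f)$ generated by tripods, which is a direct sum of copies of $\mathbb Z$ and $\mathbb Z_2$;
- the elements $\delta(\alpha),\,u\cdot\alpha\in A(f)$, which are finite counts of intersection points.

**Classification Theorem.** *Let $q\ge2$ and let $f$ be an embedding of a closed $(2q-1)$-manifold $N$ in a $3q$-manifold $M$. The Whitney invariant*
$$W:\mathrm{Emb}_f\to\Omega_{q-1}(f)$$
*is surjective. For each $u\in\Omega_{q-1}(f)$ the Kreck invariant*
$$\eta_u:W^{-1}(u)\to A(f)\big/\{\delta(\alpha)+u\cdot\alpha\mid\alpha\in\Omega_q(f)\}$$
*is bijective.*

Given the calculus of embeddings [We99, GW99], it is rather formal that $W$ is surjective and that its preimages are quotients of $A(f)$. The new part is *the determination of these quotients*.

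For even $q$ and orientable $N$ the relations become homological, and arbitrary homotopies can be allowed. Let $\widehat N$ be an $n$-cycle in the normal sphere bundle of $N$ that is Poincaré dual to the Euler class of the vertical tangent bundle.

**Homotopy Theorem.** *Assume in addition that $q$ is even and $N$ is orientable. Then $W:\mathrm{Emb}'_f\to\Omega'_{q-1}(f)$ is surjective. The preimage containing $(g,F)$ is in 1–1 correspondence with the quotient of the free abelian group $A(g)$ by the elements $\frac12\,B\cdot\widehat{g(N)}$, where $B$ runs through the membranes of the classes in $\Omega'_q(g)$.*

**Corollary.** *(a) Let $N^{4k-1}$ be closed and connected, let $N$ and $M^{6k}$ be oriented, and let $\pi_i(M,N)=0$ for $i\le2k-1$. Then $W:\mathrm{Emb}'_f\to H_{2k}(M,N)$ is surjective. Connected summation with knots makes $W^{-1}(u)$ a free transitive $\mathbb Z_{d(u)}$-set, where*
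$$d(u)\,\mathbb Z=\{\tfrac12\,b\cdot\widehat N+\partial b\cap\partial u\mid b\in H_{2k+1}(M,N)\}.$$

*(b) Let $D>0$. Consider the embeddings $S^{4k-1}\to S^{4k-1}\times S^{2k+1}$ homotopic to a map whose first component has degree $D$ and whose second component is constant. They form exactly $D/2$ isotopy classes if $D$ is even and $k\in\{1,2,4\}$, and exactly $D$ classes otherwise.*

The main theorem of [Sk08] is the case of (a) in which $M=\mathbb R^6$ and $f(N)\subset\mathbb R^5$. Then $b\cdot\widehat N=0$, and $d(u)$ is the divisibility of $\partial u\in H_1(N)$ modulo torsion.

For $2m>3n+3$ Dax's theorem describes $\pi_iE$ for $i<2m-3n-3$. Our proof gives the next group.

**Families Theorem.** *Let $N$ be closed, $n\ge2$, $q:=m-n-1\ge2$ and $j:=2m-3n-3\ge1$. There is an exact sequence*
$$\Omega_q(f)\xrightarrow{\ \delta\ }A(f)\longrightarrow\pi_jE\xrightarrow{\ W\ }\Omega_{q-1}(f)\longrightarrow0 .$$

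Several ingredients have earlier sources. The groups $\Omega_i$ are those of Dax and Hatcher–Quinn. The description of layers by decorated trees appears for arcs in [Ko24]. The count $\delta$ is modelled on the Schneiderman–Teichner invariant [ST01], whose relation to the third stage of the calculus is studied in [Mu05, AK21]. Double points as Hopf invariants go back to [KS77], and $\widehat N$ is a form of the Boéchat–Haefliger invariant [BH70].

In §2 we reduce the Classification and Families Theorems to the Boundary Lemma, which is proved in §3. The Homotopy Theorem and the Corollary are proved in §4.

**Definition of the Whitney invariant.**

From now on $n\ge2$, $q=m-n-1\ge2$ and $j=2m-3n-3\ge0$. Note that $n+j+1=2q$. The Classification Theorem is the case $j=0$.

A *chord* is a path $\gamma:[-1,1]\to M$ with distinct ends $x,y\in N$. An *$i$-dimensional family of chords* consists of

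- a closed $i$-manifold $Z$ with a free involution;
- a map from $Z$ to the space of chords that takes the involution to reversal;
- an equivariant stable isomorphism $\theta:TZ\oplus\gamma(0)^*TM\cong x^*TN\oplus y^*TN$. Here the involution acts by $-1$ on $TM$ and exchanges the two copies of $TN$.

Let $\Omega_i(f)$ be the bordism group of such families. Define $\Omega'_i(f)$ in the same way, but allow $Z$ to have a boundary consisting of *short chords*, i.e. short geodesic arcs in $N$.

For a general position pair $(g,F)$ put
$$Z=\{(x,y,t)\mid x\ne y,\ F_tx=F_ty\}.$$
The tracks of $x$ and $y$ up to time $t$ form a chord, and the derivative of $F_tx-F_ty$ gives $\theta$. Set $W(g,F):=[Z]$. If $F$ is not regular, remove from $Z$ a small neighbourhood of the singular points of $F$. This gives a class in $\Omega'_*(f)$. The same construction applies to $j$-parameter families of pairs, and then $\dim Z=q-1$.

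**Definition of the Kreck invariant.**

A *tripod* is a triple of paths in $M$ with a common origin and with ends in $N$. The group $A(f)$ is generated by homotopy classes of tripods with numbered legs and with local orientations of $N$ at the three ends. The relations are:

- reversing one local orientation multiplies a generator by $-1$;
- transposing two legs multiplies it by $(-1)^q$.

A homotopy from $f$ to $g$ identifies $\Omega_i(f)$, $\Omega'_i(f)$ and $A(f)$ with the corresponding groups of $g$.

Let $Z$ represent $\alpha\in\Omega_q(f)$. Its *membrane* is the $(q+1)$-manifold
$$B:=(Z\times[-1,1])/\mathbb Z_2,$$
mapped to $M$ by the chords. The normal bundle $\nu$ of $N$ has rank $q+1$, so $x^*\nu$ has a unit section $\xi$. Deform the chords so that they leave $N$ at $x$ in the direction $\xi$ and so that the interior of $B$ is transverse to $N$.

*The count $I$.* An interior intersection point $z$ of $B$ and $N$ gives a tripod with ends $x,y,z$. Choose local orientations of $N$ at the ends and of $M$ along the chord. They orient $Z$ through $\theta$, and so give a sign to the intersection of $Z\times[-1,1]$ with $N$. The resulting element of $A(f)$ does not depend on these choices. It is the same for both preimages of the point in $Z\times[-1,1]$, because the involution multiplies the sign by $(-1)^{n+m+1}=(-1)^q$. Let $I\in A(f)$ be the sum of these elements.

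*The count $\mu$.* Transport along the chords gives $\gamma(0)^*TM\cong x^*TN\oplus\langle\xi\rangle\oplus\xi^\perp$. Cancelling $x^*TN$ and trivial summands in $\theta$, we obtain an isomorphism of bundles of rank $2q$,
$$TZ\oplus\xi^\perp\cong y^*TN\oplus\mathbb R^{j+1},$$
unique up to homotopy. By [Hi59] it determines, up to regular homotopy, an immersion
$$\iota:Z\to N\times\mathbb R^{j+1}$$
close to $(y,0)$, with normal bundle $\xi^\perp$. At a double point of $\iota$ two chords share the end $y$, so they form a tripod with ends $x_1,x_2,y$. Let $\mu\in A(f)$ be the sum of these tripods, taken with their intersection signs. The overall sign of $\mu$ is fixed in the Self-intersection Lemma of §3. Put
$$\delta(\alpha):=I+\mu .$$
By the Boundary Lemma this depends only on $\alpha$.

Let $s$ be a small general position normal field on $N$, and let $N^\pm$ be the shifts of $N$ by $\pm s$. Define $B\cdot N^\pm\in A(f)$ in the same way as $I$. We shall prove that
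$$2\delta(\alpha)=B\cdot N^++B\cdot N^-. \tag{$*$}$$
For even $q$ we can take for $\widehat N$ the closure of the two sections $\pm s/|s|$. Then the right-hand side of $(*)$ is $B\cdot\widehat N$.

Now let $j=0$, and let $Z_u$ represent $u\in\Omega_{q-1}(f)$. The maps $x:Z_u\to N$ and $x:Z\to N$ meet in finitely many points. At each of them two chords form a tripod. Let $u\cdot\alpha$ be the signed sum of these tripods. Its overall sign is fixed in the Variation Lemma of §2.

In §2 we assign to every sum of tripods a modification of an embedding, supported in disjoint balls around the tripods. Fix $(g,F)\in W^{-1}(u)$. *The Kreck invariant* $\eta_u(e)$ is the class of any sum of tripods whose modification turns $(g,F)$ into $e$. That such a sum exists, and that its class is well defined, is part of the Classification Theorem.

## 2. A calculus proof of the Classification Theorem

**The results used.**

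Let $C_k(X)$ be the space of ordered $k$-tuples of distinct points of $X$. For open $O\subset N$ define $E(O)$ like $E$, with $N$ replaced by $O$.

**(C1)** [GW99, 2.5 and 5.1; GK15]. *The map $\mathrm{Emb}\to T_k\mathrm{Emb}$ is $(k(m-n-2)-n+1)$-connected, and $T_1\mathrm{Emb}\simeq\mathrm{Imm}$.*

Hence $E\to T_2E$ is $j$-connected, $E\to T_3E$ is $(j+1)$-connected, and $T_1E$ is contractible. The two connectivity statements also hold for $E'$.

**(C2)** [We99, §§5–10]. *Let $G$ be a good contravariant functor from open subsets of $N$ to pointed spaces. The map $G\to T_kG$ is universal, up to homotopy, among maps to polynomial functors of degree $\le k$. The fibre $L_kG(O)$ of $T_kG(O)\to T_{k-1}G(O)$ is, naturally in $G$, the space of sections of a fibration over $C_k(O)/S_k$ that are trivial near the fat diagonal. The fibre over a configuration is the total homotopy fibre of the cube of values of $G$ on small balls around its subsets.*

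For $p_1,p_2\in M$ let $\Phi_M=\Phi_M(p_1,p_2)$ be the space of paths in $M\times M$ from $(p_1,p_2)$ to the complement of the diagonal. A *coincidence* of such a path is a moment when it meets the diagonal. It determines a path from $p_1$ to $p_2$ in $M$.

**(C3)** [KW07, Theorem B and §§3–5], cf. [Da72, HQ74]. *The space $\Phi_M$ is $(m-2)$-connected. For a bundle of such spaces over a $d$-manifold, with a given section, taking the manifold of coincidences is a $(2m-3-d)$-connected map from the space of sections to the corresponding normal bordism space.*

We also use these results relative to the boundary, in the following way.

*Locality.* Let $M'\subset M$ be a codimension 0 submanifold whose boundary is transverse to $N$, and put $N'=N\cap M'$. Define $E$ for $N'\subset M'$ using embeddings and homotopies equal to $f$ near $\partial N'$. Extension by $f$ maps this space to $E$. The functor $O\mapsto T_kE(O\cup(N-N'))$, for $O\supset\partial N'$, is polynomial of degree $\le k$. So by (C2) the extension induces a map of towers, which on the layers extends sections trivially. The same holds for the other functors used below.

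**An outline of the proof.**

**Layers Lemma.** *We have $\pi_iL_3E=0$ for $i<j$ and $\pi_jL_3E\cong A(f)$. Also $\pi_jT_2E\cong\Omega_{q-1}(f)$ and $\pi_{j+1}T_2E\cong\Omega_q(f)$. The map $\pi_jE\to\pi_jT_2E$ is $W$.*

Thus the fibration $T_3E\to T_2E$ has a connecting map
$$\kappa:\Omega_q(f)\to A(f).$$
For $j=0$ it is defined by the action of $\pi_1T_2E$ on the base point of $\pi_0L_3E$.

**Translation Lemma.** *For $j=0$ the element $\alpha$ acts on $A(f)$ by adding $\kappa(\alpha)$. In particular, $\kappa$ is a homomorphism.*

**Boundary Lemma.** *We have $\kappa=\pm\delta$, with a sign depending only on $n$ and $m$.*

**Variation Lemma.** *Let $j=0$, and let $F$ be a homotopy from $f$ to an embedding $g$ with $W(g,F)=u$. Under the identifications given by $F$, we have $\delta_g(\alpha)=\delta_f(\alpha)+u\cdot\alpha$.*

*Proof of the Classification and Families Theorems.* By (C1), $\pi_jE=\pi_jT_3E$ and $W$ is surjective. For $j\ge1$ the exact sequence of $T_3E\to T_2E$ is the Families Theorem, by the Layers and Boundary Lemmas.

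Let $j=0$ and take $(g,F)\in W^{-1}(u)$. Concatenation with $F$ is a bijection $\mathrm{Emb}_g\to\mathrm{Emb}_f$. Double point manifolds add under concatenation, so this bijection takes $W^{-1}(0)$ to $W^{-1}(u)$. The former set is the orbit set of $\pi_1T_2E$ on $\pi_0L_3E$, both formed for $g$. By the first three lemmas it is $A(g)/\mathrm{im}\,\delta_g$. Now apply the Variation Lemma.

By Locality, each generator of $A(g)$ comes from a ball containing the tripod. By (C1) for this ball, it is represented by a modification inside the ball. These are the modifications mentioned in §1. ∎

**Proofs of the lemmas other than the Boundary Lemma.**

For distinct $p_1,p_2,p_3\in M$ let $R=R(p_1,p_2,p_3)$ be the total homotopy fibre of the cube $S\mapsto\mathrm{Emb}(S,M)$, $S\subset\{1,2,3\}$. Equivalently, $R$ is the homotopy fibre of $\Phi_{M-p_3}\to\Phi_M$.

**Tripod Lemma.** *(a) The space $R$ is $(2m-4)$-connected. The group $\pi_{2m-3}R\cong H_{2m-2}(\Phi_M,\Phi_{M-p_3})$ is free abelian on the homotopy classes of tripods with ends $p_1,p_2,p_3$. The class of a relative cycle is found by counting the coincidences whose path passes through $p_3$.*

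*(b) The generator corresponding to a tripod comes from a ball containing it. It does not depend on the orientation of the ball, and a transposition multiplies it by $(-1)^{m+1}$.*

*Proof.* Let $\mathcal P_M$ be the space of paths in $M$ from $p_1$ to $p_2$. The space of all paths in $M\times M$ starting at $(p_1,p_2)$ is contractible. Those ending on the diagonal form a copy of $\mathcal P_M$ of codimension $m$. So the Thom isomorphism gives
$$H_i(\Phi_M,\Phi_{M-p_3})\cong H_{i-m+1}(\mathcal P_M,\mathcal P_{M-p_3}).$$
The pair $(M,M-p_3)$ is $(m-1)$-connected, with $\pi_m\cong\mathbb Z[\pi_1M]$. By the Hurewicz theorem the right-hand group vanishes for $i<2m-2$. For $i=2m-2$ it is free on the classes of paths through $p_3$, i.e. on tripods. Both spaces $\Phi$ are simply connected, so (a) follows.

All this is natural in $M$, so each generator comes from a ball. For a ball, $R$ is the fibre of $S^{m-1}\vee S^{m-1}\to S^{m-1}\times S^{m-1}$. The generator is the Whitehead product $[x_{12},x_{13}]$ of the standard classes in $\pi_{m-1}C_3(\mathbb R^m)$. A reflection changes the signs of both factors. The effect of a transposition follows from the relations $x_{21}=(-1)^mx_{12}$ and $[x_{12},x_{13}+x_{23}]=0$. ∎

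*Proof of the Layers Lemma.* By (C2), $L_3E$ is a space of compactly supported sections over the $3n$-manifold $C_3(N)/S_3$, with fibre $R$. So its first possibly non-zero homotopy group is in degree $2m-3-3n=j$. This group is
$$H^{3n}_c(C_3(N)/S_3;\pi_{2m-3}R)\cong H_0(C_3(N)/S_3;\pi_{2m-3}R\otimes\mathrm{or}).$$
A transposition multiplies the orientation of $N^3$ by $(-1)^n$. Since $n\ge2$, the inclusion $C_3(N)\subset N^3$ is 1-connected. Hence by the Tripod Lemma this group is $A(f)$.

The space $T_2E\simeq L_2E$ consists of sections over $C_2(N)/S_2$ with fibre $\Phi_M$. The pair $(g,F)$ goes to the section $F_t\times F_t$, whose coincidences are the double points of $F$. Apply (C3), noting that $j+1<2m-3-2n$. ∎

*Proof of the Translation Lemma.* Represent $\tau\in A(f)$ by tripods in general position. They miss the membrane of $\alpha$ because $q+2<m$ and $q<n$. Let $M''$ be a union of disjoint balls around the tripods, and let $M'$ be the complement of slightly larger balls. Then $\tau$ comes from $M''$ and $\alpha$ comes from $M'$. The tower for $M'\sqcup M''$ is the product of the two towers. There $\alpha$ takes $(0,\tau)$ to $(\kappa(\alpha),\tau)$. Apply Locality. ∎

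*Proof of the Variation Lemma.* Put $F$ in general position. Its singular set has dimension $q-2$, so it misses $x(Z)\times[0,1]$. Hence we can carry the membrane and the field $\xi$ along $F$. The immersion $\iota$ and the count $\mu$ do not change.

The interior intersections of the moving membrane with $F_t(N)$, $0\le t\le1$, form a 1-manifold. It has an end at a time $0<t<1$ exactly when an end of a chord lies on another sheet of $F_t(N)$. These are the intersections of $x(Z)$ with the double point manifold of $F$, and their tripods are those defining $u\cdot\alpha$. So $I$ changes by $\pm u\cdot\alpha$, with a universal sign. We choose the overall sign of $u\cdot\alpha$ so that it is plus. ∎

## 3. Proof of the Boundary Lemma

We push $N$ off itself and follow the motion of one point of the shifted copy. This gives a functor whose connecting map can be computed directly and determines $3\kappa$. That is enough, because $A(f)$ has no 3-torsion.

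**Self-intersection Lemma.** *For a suitable choice of the overall sign of $\mu$, formula $(*)$ holds. If $q$ is odd, then $2\mu=0$.*

*Proof.* We have $B\cdot N^\pm=I+d_\pm$. Here $d_\pm$ counts the points of $Z$ at which $\xi$ has the direction of $\pm s$. Each such point carries the tripod with ends $x,x,y$ given by its chord.

The projection of $s$ to $\xi^\perp$ is a normal field of $\iota$, and it vanishes exactly at these points. For even $q$ the projection of a constant vector to $TS^q$ has index $+1$ at both poles. For odd $q$ the tripods with ends $x,x,y$ have order 2, so signs do not matter. In both cases the zeros sum to $\pm(d_++d_-)$, with a universal sign.

Hence the intersection of $\iota$ with its shift, counted with tripods, is $2\mu\pm(d_++d_-)$. This intersection is zero, since the shift can be moved away along $\mathbb R^{j+1}$. Choose the sign of $\mu$ so that $d_++d_-=2\mu$. Then $(*)$ follows.

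The same argument modulo 2 shows that each component of $Z$ contains an even number of zeros. Zeros on one component carry the same tripod up to sign. So for odd $q$ we get $2\mu=d_++d_-=0$. ∎

**Reduction to a nowhere zero normal field.**

The zero set of a general position field $s$ has codimension $q+1$ in $N$, so it misses the membrane. Let $M'$ be the complement in $M$ of a small tubular neighbourhood of this set. Then $\alpha$ and all the choices defining $I+\mu$ come from $(M',N')$. By Locality it suffices to prove $\kappa(\alpha)=\pm(I+\mu)$ there.

Include $(M',N')$ in its double. The folding map shows that this inclusion is injective on the groups $A$. It also pulls $s$ back to a nowhere zero normal field on the double. So, by Locality again, *we may assume that $N$ is closed and $s$ has no zeros.* Denote by $y^+\in N^+$ the shift of $y\in N$.

**The auxiliary functors.**

For $y\in N$ and open $O\subset N$ let $X_y(O)$ be the homotopy fibre of
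$$\mathrm{Emb}(O\sqcup\mathrm{pt},M)\to\mathrm{Imm}(O,M)\times M$$
over $(f,y^+)$. Let $P_y(O)$ be the homotopy fibre of the forgetful map $X_y(O)\to E(O)$. Thus $P_y(N)$ is the space of paths from $y^+$ to $M-N$. Moreover $T_1P_y(O)\simeq T_1X_y(O)$ is the space of sections over $x\in O$ with fibre $\Phi_M(x,y^+)$.

Denote by

- $\Lambda(O)$ the space of sections over $y\in O$ with fibre $T_1X_y(O)$;
- $Y(O)$ the space of points $e\in T_2E(O)$ together with a family of homotopy lifts of $e$ to $T_2X_y(O)$, $y\in O$.

There is a forgetful map $Y\to T_2E\times\Lambda$. A functor of two open sets that is polynomial of degrees $\le1$ and $\le k$ in its arguments has degree $\le k+1$ on the diagonal [MV12]. So $\Lambda$ has degree $\le2$ and $Y$ has degree $\le3$.

The homotopy type of $E(O)$ does not change if we replace $O$ by the band $O\times[0,1]$ between $O$ and $O^+$. A regular homotopy of the band gives a path of $y^+$ for each $y\in O$. This defines a natural map $E\to Y$. By (C2) we obtain a commutative square
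$$\begin{array}{ccc}T_3E&\longrightarrow&Y\\ \downarrow&&\downarrow\\ T_2E&\longrightarrow&T_2E\times\Lambda .\end{array}$$

Let $K$ be the fibre of the right-hand map. By (C2), $K(O)$ is the space of sections over $O\times C_2(O)/S_2$ that are trivial near $x=x'$, with fibre $R(x,x',y^+)$. As in the Layers Lemma, $\pi_jK(N)$ is the group $A^\bullet$ defined like $A(f)$, but using tripods with one marked leg. The marked leg is the one ending at $y^+$.

Let $\mathrm{tr}:A(f)\to A^\bullet$ send a tripod to the sum of its three markings.

**Transfer Lemma.** *On $\pi_j$ of the fibres the square induces $\mathrm{tr}$. On $\pi_{j+1}$ of the bases it induces $\alpha\mapsto(\alpha,\widetilde\alpha)$. Here $\widetilde\alpha$ is the element whose manifold of coincidences is $Z$, with the involution forgotten and each end $y$ moved to $y^+$.*

*Proof.* The functor $L_3E$ is homogeneous of degree 3, so its map to $K$ factors through $L_3K$. On a union of three balls, $L_3E$ is $R$. The functor $L_3K$ is there the product of three copies of $R$, one for each choice of the ball containing $y$. The map between them is the diagonal.

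By (C2) the map of section spaces is therefore the pullback to the three-fold covering by marked configurations, followed by the trivial extension over $\{y=x\}\cup\{y=x'\}$. On the top cohomology this is Poincaré dual to $\mathrm{tr}$.

The same argument with two balls applies to $T_2E\to\Lambda$. It shows that this map is the pullback to the double covering $C_2(N)$, followed by the trivial extension over the diagonal. By (C3) an element of $\pi_{j+1}\Lambda$ is determined by its manifold of coincidences. ∎

Let $\kappa'$ be the connecting map of $Y\to T_2E\times\Lambda$. The signs $\varepsilon_i=\pm1$ below depend only on $n$ and $m$.

**First Term Lemma.** *We have $\kappa'(\alpha,0)=\varepsilon_1\,B\cdot N^+$, where the leg ending on $N^+$ is marked.*

*Proof.* The fibre of $T_2X_y\to T_1X_y$ is the space $T_2E$ formed for the embedding $N\subset M-y^+$. It consists of sections with fibre $\Phi_{M-y^+}$. So $\kappa'(\alpha,0)$ is the obstruction to compressing the sections that represent $\alpha$ from $\Phi_M$ into $\Phi_{M-y^+}$, simultaneously for all $y$.

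This is a primary obstruction over the manifold $S^{j+1}\times N\times C_2(N)/S_2$ of dimension $2m-2$. By the Tripod Lemma (a) it counts the coincidences whose chord passes through $y^+$. These are the points of $B\cap N^+$. ∎

Let $J\in A^\bullet$ count the interior intersections with $N$ of the chords of $\widetilde\alpha$, which join $x$ to $y^+$. The leg ending at $y^+$ is marked. Cut these chords at their midpoints. The halves ending at $x$ form $B$. The other halves form $B$ with its boundary moved to $N^+$, and moving this boundary back takes $N$ to $N^-$. So after forgetting the marks,
$$J=I+B\cdot N^-. \tag{1}$$

**Second Term Lemma.** *We have $\kappa'(0,\widetilde\alpha)=\varepsilon_2J+\varepsilon_3\mu$, where in $\mu$ the leg ending at $y$ is marked. For $j=0$ the element $(0,\widetilde\alpha)$ acts on $A^\bullet$ by a translation.*

*Proof.* The element $\widetilde\alpha$ is a section over $N\times S^{j+1}$ with fibre $T_1P_y$. We must find the obstruction to lifting it to $T_2P_y$. The space $T_1P_y$ is simply connected, and the fibre of $T_2P_y\to T_1P_y$ is $(2q-2)$-connected. Since $\dim(N\times S^{j+1})=2q$, this is a primary obstruction. For $j=0$ the element acts by adding this obstruction.

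*A representative of $\widetilde\alpha$.* Regard $\mathbb R^{j+1}$ as the complement of the base point in $S^{j+1}$. Deform the family so that $y$ is the projection of $\iota$ to $N$. This does not change $J$. Parametrize an immersed tubular neighbourhood of $\iota$ by pairs $(\sigma,v)$ with $\sigma\in Z$, $v\in\xi^\perp_\sigma$ and $|v|\le2$.

Take a thin tubular neighbourhood of $N$ in $M$, with fibres identified with unit balls. Let $\gamma_\sigma$ be the chord of $\sigma$, traversed from $y^+$ to the point $\xi$ of the normal sphere at $x$. Assign to $(\sigma,v)$ the following path, adjusting its origin by a short arc to the required point of $N^+$.

- For $1\le|v|\le2$ take an initial part of $\gamma_\sigma$. It is all of $\gamma_\sigma$ at $|v|=1$ and is constant at $|v|=2$.
- For $|v|\le1$ take $\gamma_\sigma$ followed by the straight segment in the normal ball from $\xi$ to
$$-\xi\cos\pi|v|-\frac v{|v|}\sin\pi|v| .$$

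Outside the tubular neighbourhood of $\iota$ take constant paths.

This defines a section with fibre $P_y(N)$ outside finitely many disjoint $2q$-balls. There is one ball for each double point of $\iota$, and one for each $\sigma$ such that $\gamma_\sigma$ meets $N$. We call these balls *special*.

Outside the special balls a path meets $N$ only when $v=0$, and then only at $x$. At such a point the derivative of $x$ minus the moving point is the identity on $TN$. It takes the $v$-directions to $\xi^\perp$ and the path direction to $\xi$. So the manifold of coincidences is $Z$, and by the definition of $\iota$ its bundle isomorphism is $\theta$.

*Extension over a special ball $\Delta$.* The corresponding tripod lies in an $m$-ball $U$ that contains $y^+$ and meets $N$ in two standard discs $a$ and $c$. In the double point case these are the discs at $x_1$ and $x_2$. In the other case $a$ is the disc at $x$, and $c$ is the disc met by $\gamma_\sigma$.

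Over $\partial\Delta$ the paths lie in $U$. Let $P(a\cup c)$, $P(a)$ and $P(c)$ be the spaces of paths in $U$ from $y^+$ to the complement of the indicated discs. Then
$$P(a\cup c)\simeq S^q\vee S^q,\qquad P(a)\simeq P(c)\simeq S^q,\qquad T_1P(a\cup c)\simeq T_1P(a)\times T_1P(c).$$
We extend the section over $\Delta$ in $P(a)$ and in $P(c)$ separately.

- At a double point, consider $P(a)$. The paths of the second sheet miss $a$, so we contract them. Then we use the formula for the first sheet on all of $\Delta$. For $P(c)$ exchange the sheets.
- At an intersection point, the formula itself defines an extension in $P(a)$. The paths over $\partial\Delta$ miss $c$, so contracting them defines an extension in $P(c)$.

By Locality we now have a section with fibre $T_1P_y$ over all of $N\times S^{j+1}$. Its manifold of coincidences is exactly $(Z,\theta)$. So it represents $\widetilde\alpha$, and the obstruction is the sum of the local obstructions of the special balls.

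*The local obstruction.* It lies in the group generated by the three tripods in $U$ whose unmarked ends are on $(a,a)$, $(a,c)$ and $(c,c)$. The first component vanishes, because after forgetting $c$ the section lies in $P(a)$ over all of $\Delta$. Similarly the third component vanishes.

Let the two ends run through $a$ and $c$. By the proof of the Tripod Lemma, the second component is the degree of the resulting map from $\Delta\times a\times c$ to $S^{m-1}\times S^{m-1}$, relative to the wedge. The linking map $S^q\wedge S^n\to S^{m-1}$ of each disc has degree $\pm1$. So this component is, up to a fixed sign, the degree of
$$(\Delta,\partial\Delta)\to(S^q\times S^q,\,S^q\vee S^q).$$
That degree is the linking number in $\partial\Delta$ of the preimages of regular values in the two spheres.

At a double point these preimages are the boundaries of the two sheets. At an intersection point write $\Delta=D^q\times\{|v|\le2\}$. The chords $\gamma_\sigma$, $\sigma\in\partial D^q$, sweep out a meridian of $c$ once. So the preimages are $\partial D^q\times0$ and a sphere $\sigma_0\times\{|v|=r_0\}$.

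In both cases they form a Hopf link, whose linking number is the local intersection sign times a universal sign. Summing over the special balls proves the lemma. ∎

*Proof of the Boundary Lemma.* By the last three lemmas,
$$\mathrm{tr}\,\kappa(\alpha)=\varepsilon_1\,B\cdot N^++\varepsilon_2J+\varepsilon_3\mu\in A^\bullet. \tag{2}$$
We find the relative signs from an example.

Let $M=S^{q+1}\times S^n$. Let $N$ consist of $c=\mathrm{pt}\times S^n$ and two small unknotted spheres $a$ and $b$. Let $Z$ be two copies of $S^q$ exchanged by the involution. Let the chords join a point of $a$ to a point of $b$ and sweep out $S^{q+1}\times\mathrm{pt}$.

The tripod with ends on $a,b,c$ has infinite order. It occurs in $B\cdot N^+$ with the mark on $c$, and in $J$ once with the mark on $a$ and once with the mark on $b$. It does not occur in $\mu$. The left-hand side of (2) has equal coefficients at the three markings. So $\varepsilon_1=\varepsilon_2=:\varepsilon$.

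Forgetting the marks in (2) and using (1), we obtain for all $N$, $M$ and $\alpha$
$$3\kappa(\alpha)=\varepsilon\,(B\cdot N^++B\cdot N^-+I)+\varepsilon_3\mu. \tag{3}$$

For odd $q$ we have $2\mu=0$, so we may take $\varepsilon_3=\varepsilon$. For even $q$ return to the example. On the copy of $S^q$ where $x\in a$, change $\xi$ from a constant map to a map $S^q\to S^q$ of degree one. The elements $\kappa(\alpha)$ and $B\cdot N^\pm$ do not change. The element $d_+$ changes by a tripod with ends on $a,a,b$, which has infinite order. So $I=B\cdot N^+-d_+$ changes by an element of infinite order, and by $(*)$ the sum $I+\mu$ does not change. Hence (3) gives $\varepsilon_3=\varepsilon$.

Now (3) and $(*)$ give $3\kappa(\alpha)=3\varepsilon(I+\mu)$. Since $A(f)$ has no 3-torsion, $\kappa(\alpha)=\varepsilon(I+\mu)$. ∎

## 4. Proof of the Homotopy Theorem and the Corollary

In this section $j=0$, $q=2k$ and $N$ is oriented. Then $A(f)$ is free abelian on the homotopy classes of unordered tripods.

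**Relative Layer Lemma.** *For $i=0,1$, taking coincidences gives a bijection $\pi_iT_2E'\to\Omega'_{q-1+i}(f)$.*

*Proof* (cf. [Da72]). By [GW99, §4], $T_2E'$ is the space of equivariant homotopies from $f\times f$ to strictly isovariant maps $N\times N\to M\times M$. Blow up the diagonal of $N\times N$ and divide by the involution. We get a compact manifold $X$ whose boundary is the space of short chords. Writing $\Gamma$ for spaces of sections, $T_2E'$ is the homotopy pullback of
$$\Gamma(X;\Phi_M)\to\Gamma(\partial X;\Phi_M)\leftarrow\Gamma(N;V_{m,n}),$$
where $V_{m,n}$ is the Stiefel manifold.

The map from $V_{m,n}$ to the space of equivariant maps $S^{n-1}\to S^{m-1}$ is $(2q+1)$-connected [HH62]. So $\Gamma(N;V_{m,n})\to\Gamma(\partial X;S^{m-1})$ is 2-connected. After this replacement, (C3) and the Freudenthal theorem approximate the three spaces by bordism spaces through maps that are at least 3-connected. The pullback of the bordism spaces is the bordism space of chords relative to short chords. ∎

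*Proof of the Homotopy Theorem.* We have $L_3E'\simeq L_3E$. The Translation Lemma holds for $E'$ with the same proof. So, as in §2, $W$ is surjective, and the preimage containing $(g,F)$ is the cokernel of a homomorphism
$$\kappa:\Omega'_q(g)\to A(g).$$
Its composition with $\Omega_q(g)\to\Omega'_q(g)$ is the map $\kappa$ of §2. By the Boundary Lemma and $(*)$, on the image of $\Omega_q(g)$ we have $2\kappa(\alpha)=\varepsilon\,B\cdot\widehat{g(N)}$.

Both sides are homomorphisms from $\Omega'_q(g)$ to a free abelian group. So it remains to show that every class in $\Omega'_q(g)$ has a multiple coming from $\Omega_q(g)$. For this it suffices that the bordism group of $(q-1)$-dimensional families of short chords be torsion.

Rationally this group is the twisted homology, in degree $q-1$, of an $\mathbb RP^{2q-2}$-bundle over $N$. The twisting is non-trivial on the fibre because $m+n$ is odd. So the twisted rational homology of the fibre is concentrated in degree $2q-2>q-1$, and the group vanishes. ∎

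*Proof of the Corollary (a).* Let $C$ be the space of all paths in $M$ with ends in $N$, and let $N\subset C$ be the constant paths. Let $G$ be the homotopy fibre of $f$. It is $(q-2)$-connected. In particular the space of tripods is connected, so $A(f)=\mathbb Z$.

Sweeping by paths defines maps $H_i(C,N)\to H_{i+1}(M,N)$. The fibration $C\to N$ is the pullback along $f$ of the fibration over $M$ with fibre $G$. On Serre spectral sequences the sweeping maps are
$$H_p(N;\widetilde H_rG)\to H_p(M;\widetilde H_rG).$$
Since $f$ is surjective on $\pi_1$, these are bijective for $p=0$ and surjective for $p=1$. So sweeping is bijective for $i=q-1$ and surjective for $i=q$.

Since $q<n$, general position lets us ignore the condition $x\ne y$ when computing $\Omega'_{q-1}(f)$ and when representing classes of $\Omega'_q(f)$. So we may use the twisted bordism groups of the homotopy orbits of $(C,N)$ under reversal. This pair has no homology below degree $q-1$. Therefore its bordism equals its twisted homology in degree $q-1$ and maps onto it in degree $q$.

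Reversal acts by $-1$ on $H_{q-1}(C,N)\cong H_q(M,N)$, and the twisting sign is $(-1)^{m+n}=-1$. Hence $\Omega'_{q-1}(f)\cong H_q(M,N)$. Also every $b\in H_{q+1}(M,N)$ is represented by a membrane.

By the Homotopy Theorem, $W^{-1}(u)$ is the quotient of $\mathbb Z$ by the numbers $\frac12\,b\cdot\widehat{g(N)}$. A multiple of $b$ comes from $\Omega_q(f)$. So the Variation Lemma and $(*)$ give
$$\tfrac12\,b\cdot\widehat{g(N)}=\tfrac12\,b\cdot\widehat N\pm\partial b\cap\partial u .$$
We absorb the sign into the isomorphism $\Omega'_{q-1}(f)\cong H_q(M,N)$.

The generator of $A(f)$ comes from a ball meeting $N$ in a disc. So it acts by connected summation with a knot $t$ that does not depend on $N$ or $M$. The case $S^{4k-1}\subset\mathbb R^{6k}$ shows that $t$ generates the group of knots. ∎

For (b) we need two known facts. Let $H$ be the Hopf invariant. Let $r$ be the Haefliger isomorphism from the group of knots $S^{4k-1}\to S^{6k}$ to $\mathbb Z$.

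- An element of $\pi_{4k-1}(S^{2k})$ with odd $H$ exists if and only if $k\in\{1,2,4\}$ [Ad60].
- For disjoint knots $S_1,S_2\subset S^{6k}$ let $\lambda(S_1,S_2)\in\pi_{4k-1}(S^{2k})$ be the class of $S_1$ in the complement of $S_2$. By [Sk24, Connected Sum Theorem],
$$r(S_1\#S_2)=r(S_1)+r(S_2)+\tfrac12\bigl(H\lambda(S_1,S_2)+H\lambda(S_2,S_1)\bigr). \tag{4}$$

*Proof of the Corollary (b).* Let $M=S^n\times S^{q+1}$. Take for $f$ a connected sum of $D$ parallel copies of $S^n\times\mathrm{pt}$, contained in $M_0=S^n\times\mathbb R^{q+1}$. By (a), $\mathrm{Emb}'_f=\mathbb Z_D$ for the target $M$, and $\mathrm{Emb}'_f=\mathbb Z$ for the target $M_0$.

The action of loops in the mapping space commutes with adding knots. So it is given by a homomorphism
$$\pi_{2q}(M)=\pi_{2q}(S^n)\oplus\pi_{2q}(S^{q+1})\to\mathbb Z_D .$$
The first summand is $\mathbb Z_2$ and comes from $M_0$, where the homomorphism takes values in $\mathbb Z$. So this summand acts trivially. Each element of the second summand is a suspension $\Sigma\varphi$, with $\varphi\in\pi_{2q-1}(S^q)$. We compute its action.

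We may assume that $N$ meets a neighbourhood $D^n\times S^{q+1}$ of $\mathrm{pt}\times S^{q+1}$ in $D$ discs $D^n\times p_i$. Take a ball $Q\subset S^{q+1}$ containing all the $p_i$. The product of $D^n$ with a collar of $\partial Q$ is a copy of $D^{2q}\times S^q$ disjoint from $N$. Let $\sigma$ be the graph of $\varphi$ in it, an embedded $n$-sphere. We describe $f\#\sigma$ in two ways.

First, $\sigma$ lies in a ball disjoint from $N$, formed by the collar and the outside of $Q$. Contracting $\sigma$ in this ball gives the element $r(\sigma)$ of $\mathrm{Emb}'_f$.

Second, $\sigma$ lies in $D^n\times Q$. Join the $D$ discs by $D-1$ arcs in $N$, and fill the resulting loops by 2-discs whose interiors miss $N$. Thickening gives a ball $U\supset D^n\times Q$ that meets $N$ in one disc. The boundary of this disc is unknotted in $\partial U$ by [Ha63]. Close the disc up to a knot $S\subset S^m\supset U$. Contracting $\sigma$ in $U$ gives the element $r(S\#\sigma)-r(S)$ of $\mathrm{Emb}'_f$.

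The two contractions differ by $\pm\Sigma\varphi$. So by (4) the element $\Sigma\varphi$ acts by adding
$$\pm\tfrac12\bigl(H\lambda(\sigma,S)+H\lambda(S,\sigma)\bigr).$$

The sphere $0\times S^q$ has linking number $\pm D$ with $S$. Hence $H\lambda(\sigma,S)=\pm D^2H\varphi$. The complement of $D^{2q}\times S^q$ in $S^m$ retracts to a sphere $S_0$, and $S$ represents $\pm D$ times $S_0$ in this complement. Hence $H\lambda(S,\sigma)=\pm Dh$, where $h=H\lambda(S_0,\sigma)$. Formula (4) for the link $S_0\sqcup\sigma$ shows that $h\equiv H\varphi\pmod2$.

Thus $\Sigma\varphi$ adds $\frac D2(\pm DH\varphi\pm h)$. Modulo $D$ this is $D/2$ if $D$ is even and $H\varphi$ is odd, and it is $0$ otherwise. Now Adams's theorem completes the proof. ∎

## 5. Some remarks and problems

(1) To pass from $\mathrm{Emb}_f$ or $\mathrm{Emb}'_f$ to isotopy classes one divides by the fundamental group of the space of immersions or maps. We have not computed this action in general, and Corollary (b) shows that it can be non-trivial. The action on $\mathrm{Emb}'_f$ is trivial whenever all loops of maps come from loops of diffeomorphisms of $M$. This is the case, for example, if $M$ is a torus and $N$ is connected.

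(2) The term $\mu$ cannot be dropped. Take two unlinked spheres $a,b\subset\mathbb R^{3q}$ with $q$ odd, and a constant family of chords between them parametrized by a framed $q$-manifold. Then $I=0$. The count $\mu$ is the sum of the tripods with ends on $a,a,b$ and on $a,b,b$, multiplied by the modulo 2 Hopf invariant of the framed manifold [KS77]. This agrees with the exceptional values $q=3,7$ in Haefliger's classification of links [Ha62].

(3) By (C1), the third stage of the calculus determines the isotopy classes throughout the range $3m\ge4n+6$. We do not obtain a formula for the connecting map in this whole range. For $2m<3n+3$ the field $\xi$ may have zeros. Also the group $A(f)$ is replaced by a higher bordism group, whose 3-torsion need not be detected by the transfer. It would be interesting to extend the formula $\delta=I+\mu$ to these dimensions.
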